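\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Direct Proof of the Structure Theorem\\ for Transversal Homotopy Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bpt}{{\star}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\PsiX}{\Psi_{n,n+1}(X)}
\newcommand{\track}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\section{Introduction}

Following a proposal of Baez and Dolan, Woolf \cite{W} attached a category $\PsiX$ to each based Whitney stratified manifold $X$. Its objects are maps of an $n$-sphere, and its morphisms are classes of maps of a cylinder, all transversal to the strata. His structure theorem \cite[Theorem 4.3]{W} says that this category is rigid monoidal for $n\geq1$, ribbon for $n\geq2$ and symmetric for $n\geq3$. We give a short proof which needs no stratification theory and no tangles.

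The following construction shows how the proof goes. Regard an object as a map $\R^n\to X$ supported in a ball, and remember the radius. To multiply two objects, place their balls next to each other, touching, along a direction $e$, and add the radii. This product is strictly associative, so there is no pentagon or triangle to check. Turning $e$ through a half turn exchanges the factors, and this is the braiding. Turning a single ball through a full turn is the twist. Sweeping a ball around a bend gives the duality. The axioms are then checked by explicit homotopies, most of them linear interpolations.

Woolf's proof obtains the structure from an action of the transversal homotopy categories of wedges of spheres. The wedges are first fattened into manifolds. Their categories are identified with categories of coloured framed tangles, using the Pontrjagin--Thom construction and a smooth version of Thom's isotopy lemma. Special collapse maps define the action, openness of transversality gives naturality, and the axioms are read from pictures of tangles. None of these steps is needed here, although the identification with tangles is of independent interest and we do not reprove it. Smyth and Woolf \cite{SW,S} later placed transversal homotopy theory in the framework of Whitney categories, which are presheaves on a category of stratified spaces, and related these to categories with duals in low dimensions. That framework draws on the disk-like categories of Morrison and Walker, whose construction of a pivotal $2$-category in \cite[Appendix C.2]{MW} is close in spirit to our treatment of duals.

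One clause of the theorem needs care: it says that the balancing is trivial for $n\geq3$. This is true in the sense that the identity is then a balancing, and we prove it in that sense. It is false if read as saying that the full twist becomes the identity. The square of the full twist is trivial, but for $X=S^n$ the twist itself is not.

In \S\ref{prelim} we record the three facts about transversality that we use, and replace $\PsiX$ by an equivalent category in which radii are remembered. The theorem is proved in \S\ref{structure}, and \S\ref{example} contains the example of the non-trivial twist.

\subsection*{Acknowledgments}

The idea of defining all the structure by pre-composition is Woolf's. Remembering a size to make a product associative is the device of Moore loops. Braidings and twists from moving and rotating discs are familiar from the little discs operads and their framed versions, see \cite{SaW}. Duals by bending, and transposes by a half turn, come from the graphical calculus surveyed in \cite{Se}, though we use none of its coherence theorems.

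\section{Preliminaries}
\label{prelim}

\subsection{Transversality}

Fix $n\geq1$ and a Whitney stratified manifold $X$ with a basepoint $\bpt$ in an open stratum. A smooth map $f:M\to X$ is \emph{transversal} if
$$
df(T_pM)+T_{f(p)}S=T_{f(p)}X
$$
for every $p\in M$, where $S$ is the stratum through $f(p)$. Its \emph{support} is the closure of $\{p : f(p)\neq\bpt\}$. Three facts are immediate from the definition.
\begin{description}
\item[(T1)] Transversality is local on $M$, and holds wherever $f=\bpt$. Hence transversal maps $f,g$ with disjoint supports have a transversal \emph{union} $f\sqcup g$, equal to each on its support and to $\bpt$ elsewhere.
\item[(T2)] If $f$ is transversal and $u$ is a submersion then $f\circ u$ is transversal.
\item[(T3)] A smooth map on $M\times\R$ is transversal if each slice $M\times\{t\}\to X$ is.
\end{description}

\subsection{A category of maps with radii}

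Let $f,g:\R^n\to X$ be transversal and compactly supported. A \emph{movie} from $f$ to $g$ is a transversal map $F:\R^n\times\R\to X$, supported in $K\times\R$ for some compact $K$, such that for some $L>0$
$$
F(\cdot,t)=f \quad (t\leq -L),\qquad F(\cdot,t)=g\quad (t\geq L).
$$
We call $t$ the time. The intermediate slices need not be transversal. A \emph{family} of maps or movies is always smooth in all variables jointly, with the bounds $K$ and $L$ locally uniform in the parameter. Two movies from $f$ to $g$ are \emph{equivalent} if they are joined by a one-parameter family of movies from $f$ to $g$. An increasing affine change of time does not alter the class of a movie. Classes are composed by playing one movie after the other. This is associative, and the stationary movies are identities.

Call a map or movie \emph{small} if it equals $\bpt$ for $|p|\geq1$ and, in the case of a movie, one can take $L<1$. The category $\PsiX$ has the small transversal maps as objects, and the small movies, modulo families of small movies, as morphisms. This is the definition of \cite[\S4]{W} in coordinates. There the maps are defined on $S^n$ and are constant on a disk about the basepoint. We have removed the basepoint, identified the complement of the disk with the open unit ball, and taken $[-1,1]$ as the time interval.

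Let $\C$ be the following category. An object is a pair $(f,a)$, where $a\geq0$ and $f:\R^n\to X$ is transversal with support in the open ball $|p|<a$. We call $a$ the \emph{radius} and often omit it from the notation. A morphism $(f,a)\to(g,b)$ is any class of movies from $f$ to $g$; the radii impose no condition on it.

\begin{lemma}
\label{equivalence}
The functor $\PsiX\to\C$ taking $f$ to $(f,2)$ is an equivalence.
\end{lemma}
\begin{proof}
Let $m(t)$ increase smoothly from $1$ to a large constant during a bounded time. The movie $f(m(t)p)$ joins $f$ to a small map. Its time reversal is its inverse, as one sees by interpolating the scale factor linearly to a constant in either composite. So the functor is essentially surjective.

Now let $F$ be a movie between small maps. First replace it by $F(p,ct)$, with $c\geq1$ so large that the result is stationary for $|t|\geq1/2$. Then replace $p$ by $m(t)p$, where $m\geq1$ is smooth, equal to $1$ for $|t|\geq3/4$ and large for $|t|\leq1/2$. The result is small. Interpolating linearly from $1$ to $c$, and then from $1$ to $m$, shows that it is equivalent to $F$, through small movies if $F$ was small. So the functor is full. One choice of $c$ and $m$ serves for a whole family over $[0,1]$, so it is also faithful.
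\end{proof}

\subsection{Homotopy through transversal maps}

Let $f_s$, for $s\in[0,1]$, be a family of transversal maps $\R^n\to X$. Choose a smooth $\sigma:\R\to[0,1]$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. By (T3) the map $(p,t)\mapsto f_{\sigma(t)}(p)$ is a movie. Its class is the \emph{track} $\track{f_s}:f_0\to f_1$. Other parameter intervals are treated in the same way. Deforming the path $f_s$ with its ends fixed does not change the track.

\begin{lemma}
\label{tracks}
\begin{enumerate}
\item Given a family of transversal maps $f_q$ over a convex set $Q$, a composite of tracks of paths in $Q$ depends only on its first and last points. In particular tracks are independent of $\sigma$, and the reversed path gives the inverse.
\item If $F_s$ is a family of movies from $f_s$ to $g_s$ then $\track{g_s}\circ F_0=F_1\circ\track{f_s}$ in $\C$.
\end{enumerate}
\end{lemma}
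\begin{proof}
(1) Such a composite is represented by $f_{q(t)}$, where $q:\R\to Q$ is smooth and constant near each end. Interpolate linearly between two choices of $q$.

(2) Play the movies $f_{s\sigma(t)}$, $F_s$ and $g_{s+(1-s)\sigma(t)}$ in succession. This is a family of movies from $f_0$ to $g_1$ which joins the two sides.
\end{proof}

\section{Structure of transversal homotopy categories}
\label{structure}

\subsection{Products}

Write $f[q]$ for the translate $p\mapsto f(p-q)$, and say that it is \emph{centred} at $q$. For a unit vector $e\in\R^n$ put
\begin{equation}
\label{product}
(f,a)\otimes_e(g,b)=\bigl(f[-be]\sqcup g[ae],\ a+b\bigr).
\end{equation}
The two translated open balls are disjoint and lie in the ball of radius $a+b$, so this is an object of $\C$. Note that $f\otimes_{-e}g=g\otimes_ef$.

A \emph{radius function} for a movie $F$ between objects of $\C$ is a smooth function $a(t)\geq0$, equal to the radius of the source near $-\infty$ and to that of the target near $+\infty$, with $|p|<a(t)$ on the support of $F$. Radius functions exist, they form a convex set, and one serves for a whole family over $[0,1]$ with fixed ends. Given movies $F$ and $G$, choose radius functions $a(t)$ and $b(t)$ and define $F\otimes_eG$ by applying (\ref{product}) at each time. A time-dependent translation is a diffeomorphism of $\R^n\times\R$, so this is a movie by (T1) and (T2). By the properties just listed, its class depends only on the classes of $F$ and $G$.

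\begin{proposition}
\label{monoidal}
Each $\otimes_e$ makes $\C$ a strict monoidal category with unit $\one=(\bpt,0)$.
\end{proposition}
\begin{proof}
Radius functions can be concatenated along with their movies, and taken constant for identities, so $\otimes_e$ is a functor. In either bracketing of three objects or movies with radii $a,b,c$, the centres are $-(b+c)e$, $(a-c)e$ and $(a+b)e$. The unit laws follow by taking the radius function $0$ for the identity of $\one$.
\end{proof}

From now on $\otimes$ means $\otimes_{e_1}$, where $e_1,\ldots,e_n$ is the standard basis.

\subsection{Duals}

Write $p=(x,y)\in\R\times\R^{n-1}$. There are two contravariant involutions of $\C$, both preserving radii, given by
\begin{align*}
f^\dagger&=f, & F^\dagger(x,y,t)&=F(x,y,-t),\\
f^\vee(x,y)&=f(-x,y), & F^\vee(x,y,t)&=F(-x,y,-t).
\end{align*}
The first commutes with $\otimes$.

Fix a smooth unbounded function $\chi$ with $\chi(t)=0$ for $t\leq1$ and $\chi'(t)>0$ for $t>1$, and let
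$$
r(x,t)=\sqrt{x^2+\chi(t)^2}.
$$
This is a smooth submersion wherever it is positive, and its positive level sets are arches with vertical legs. For an object $(f,a)$ define
$$
\ev_f(x,y,t)=f\bigl(r(x,t)-a,\,y\bigr).
$$
The case $a=0$ is trivial, so we assume $a>0$ and define $T>1$ by $\chi(T)=2a$. On the support of $\ev_f$ we have $|(r-a,y)|<a$, and hence
$$
0<r<2a,\qquad |(x,y)|<2a,\qquad t<T.
$$
Thus $\ev_f$ is smooth and transversal. For $t\leq1$ it equals $f(|x|-a,y)$, which is $f^\vee\otimes f$. We therefore have morphisms
$$
\ev_f:f^\vee\otimes f\to\one,\qquad \coev_f=(\ev_{f^\vee})^\dagger:\one\to f\otimes f^\vee.
$$
Explicitly, $\coev_f(x,y,t)=f(a-r(x,-t),y)$.

\begin{lemma}
\label{zigzag}
We have $(1\otimes\ev_f)\circ(\coev_f\otimes1)=1_f$ and $(\ev_f\otimes1)\circ(1\otimes\coev_f)=1_{f^\vee}$.
\end{lemma}
\begin{proof}
The second identity is obtained by applying $\dagger$ to the first for $f^\vee$. For the first, choose radius functions for $\coev_f$ and $\ev_f$ which equal $2a$ for $t\geq-T$ and for $t\leq T$ respectively, and join the two movies at $t=0$. Let $S(c,d)$ be the track which translates $f$ along the $x$-axis from centre $c$ to centre $d$. The composite is then $S(-2a,0)\circ Z\circ S(0,2a)$, where $Z(x,y,t)=f(u(x,t),y)$ and
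$$
u(x,t)=\begin{cases}
\max\{\,a-r(x+a,-t),\ x-2a\,\} & t\leq0,\\
\min\{\,x+2a,\ r(x-a,t)-a\,\} & t\geq0.
\end{cases}
$$
These formulae describe the required unions because at most one entry of the maximum exceeds $-a$, and at most one entry of the minimum is less than $a$. They agree for $|t|\leq1$. By Lemma \ref{tracks}(1) it suffices to show that $Z=S(2a,-2a)$.

The function $u$ is continuous, smooth where $|u|<a$, and satisfies $|u-x|\leq2a$. The key point is that it is non-decreasing in $t$. To remove its corners, choose $0<b<a$ with $f$ supported in $|x|<b$. Choose also a smooth non-decreasing $\kappa:\R\to\R$ which is the identity on $[-b,b]$ and is locally constant outside a compact subinterval of $(-a,a)$. Then $\kappa\circ u$ is smooth and $Z=f(\kappa\circ u,y)$. Let $\lambda(t)$ be smooth, equal to $\pm2a$ for $\pm t\geq T$, with $\lambda'>0$ on $(-T,T)$. Put
$$
u_s=(1-s)\,\kappa\circ u+s\,(x+\lambda(t)),\qquad s\in[0,1].
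$$

We claim that $f(u_s,y)$ is a family of movies with fixed ends. It equals $\bpt$ for $|x|\geq3a$ or $|y|\geq a$. For $\pm t\geq T$ we have $u_s=(1-s)\kappa(x\pm2a)+s(x\pm2a)$, so it equals the transversal map $f(x\pm2a,y)$. For $|t|<T$ and $s>0$ we have $\partial_tu_s\geq s\lambda'>0$, so it is transversal by (T2). At $s=0$ it is the movie $Z$. This proves the claim, and at $s=1$ the family represents $S(2a,-2a)$.
\end{proof}

Since $f^{\vee\vee}=f$, the object $f^\vee$ is both a left and a right dual of $f$, with evaluations $\ev_f$ and $\ev_{f^\vee}$. We now identify the transposes of a morphism.

\begin{lemma}
\label{transpose}
Suppose the movie $F:(f,a)\to(g,a)$ has the constant radius function $a$. Then both of its transposes equal $F^\vee$. That is,
$$
\ev_g\circ(1\otimes F)=\ev_f\circ(F^\vee\otimes1),\qquad
\ev_{g^\vee}\circ(F\otimes1)=\ev_{f^\vee}\circ(1\otimes F^\vee).
$$
\end{lemma}
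\begin{proof}
The second identity is the first for $F^\vee$. For the first we slide $F$ over the arch, using $v=x(t-T)/r$ as a coordinate along it. On the region $r>0$, $t<T$ the map $(x,t)\mapsto(r,v)$ is a local diffeomorphism, because $(r^2/2,\,rv)$ has Jacobian $x^2+(T-t)\chi\chi'>0$. Hence
$$
H_s(x,y,t)=F(r-a,\,y,\,v+s),
$$
extended by $\bpt$ where $r=0$, is smooth and transversal: its support lies in that region. For $t\leq1$ we have
$$
H_s=F^\vee(x+a,\,y,\,t-T-s)\ \sqcup\ F(x-a,\,y,\,t-T+s),
$$
so $H_s$ is a family of movies from $g^\vee\otimes f$ to $\one$.

Suppose $F$ is stationary for $|t|\geq L$, and note that $|v|\leq T$ for $0\leq t\leq T$. When $s=T+L$, the movie $H_s$ is a time translate of $1\otimes F$ for $t\leq0$ and is $\ev_g$ for $t\geq0$. When $s=-T-L$, it is a time translate of $F^\vee\otimes1$ for $t\leq0$ and is $\ev_f$ for $t\geq0$.
\end{proof}

\subsection{Braiding and balancing}

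A \emph{ribbon category} is a rigid monoidal category with a braiding $\beta$ and a \emph{balancing}, which is a natural automorphism $\tau$ of the identity functor such that
$$
\tau_{f\otimes g}=\beta_{g,f}\circ\beta_{f,g}\circ(\tau_f\otimes\tau_g),\qquad \tau_\one=1,
$$
and $\tau_{f^\vee}$ is the transpose of $\tau_f$; see \cite[\S2.2]{BK}.

Suppose $n\geq2$. Let $R_s$ be the rotation through the angle $\pi s$ in the $(e_1,e_2)$-plane, and write $e(s)=R_se_1$ and $R_sf=f\circ R_s^{-1}$. Define
$$
\beta_{f,g}=\track{f\otimes_{e(s)}g}_{s\in[0,1]}:f\otimes g\to g\otimes f,
\qquad
\tau_f=\track{R_sf}_{s\in[0,2]}:f\to f.
$$
We call $\tau$ the \emph{full twist}. Since $f\otimes_{e(-s)}g=g\otimes_{e(1-s)}f$, turning the other way gives
\begin{equation}
\label{other way}
\track{f\otimes_{e(-s)}g}_{s\in[0,1]}=\beta_{g,f}^{-1}.
\end{equation}

\begin{proposition}
\label{ribbon}
For $n\geq2$ the morphisms $\beta$ and $\tau$ make $\C$ a ribbon category. For $n\geq3$ we have $\beta_{g,f}\circ\beta_{f,g}=1$ and $\tau_f^2=1$.
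\end{proposition}
\begin{proof}
Both are invertible because they are tracks. Both are natural by Lemma \ref{tracks}(2), applied to the families $F\otimes_{e(s)}G$ and $R_sF$.

Next we prove the hexagon identity $\beta_{f,g\otimes h}=(1\otimes\beta_{f,h})\circ(\beta_{f,g}\otimes1)$. Call $p\cdot e_2$ the height of $p$. By naturality we may replace the objects by translates, with suitably enlarged radii $a,b,c$. So assume that $f$ is supported at negative heights, and $g$ and $h$ at positive heights. Then $f[q_1]\sqcup g[q_2]\sqcup h[q_3]$ is defined on the convex set
$$
Q=\bigl\{(q_1,q_2,q_3)\ :\ q_1\cdot e_2\leq q_2\cdot e_2,\quad q_1\cdot e_2\leq q_3\cdot e_2,\quad (q_3-q_2)\cdot e_1\geq b+c\bigr\}.
$$
Writing $e=e(s)$, the three morphisms are the tracks of the paths
$$
\begin{array}{ll}
\beta_{f,g\otimes h}: & \bigl(-(b+c)e,\ \ ae-ce_1,\ \ ae+be_1\bigr),\\[2pt]
\beta_{f,g}\otimes1: & \bigl(-be-ce_1,\ \ ae-ce_1,\ \ (a+b)e_1\bigr),\\[2pt]
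1\otimes\beta_{f,h}: & \bigl(be_1-ce,\ \ -(a+c)e_1,\ \ be_1+ae\bigr).
\end{array}
$$
All three lie in $Q$, as $e\cdot e_2\geq0$ and $|e\cdot e_1|\leq1$. The first has the same ends as the second followed by the third, so Lemma \ref{tracks}(1) gives the identity. With heights reversed the same argument applies to (\ref{other way}), and taking inverses gives the other hexagon identity.

For the balancing, apply Lemma \ref{tracks}(1) to the family $R_sf\otimes_{e(w)}R_sg$ over the square $(s,w)\in[0,2]^2$. On the diagonal this is $R_s(f\otimes g)$, with track $\tau_{f\otimes g}$. The side $w=0$ has track $\tau_f\otimes\tau_g$, and the side $s=2$ has track $\beta_{g,f}\circ\beta_{f,g}$. This is the first axiom, and $\tau_\one=1$ is clear. Reflecting $x$ reverses the sense of rotation, and so does reversing time, so $(\tau_f)^\vee=\tau_{f^\vee}$. By Lemma \ref{transpose} this is the transpose of $\tau_f$.

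Finally, for $n\geq3$ let $P_w$ be the rotation through $\pi w$ in the $(e_2,e_3)$-plane. As $w$ runs from $0$ to $1$, the paths $P_we(s)$ deform $e(s)$ into $e(-s)$, fixing the ends $s=0,1$. So $\beta_{f,g}=\beta_{g,f}^{-1}$ by (\ref{other way}). Likewise $P_wR_sP_w^{-1}$ deforms $R_s$ into $R_{-s}$, fixing the ends $s=0,2$, and so $\tau_f=\tau_f^{-1}$.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}[{\cite[Theorem 4.3]{W}}]
\label{main}
Let $X$ be a Whitney stratified manifold with a basepoint in an open stratum.
\begin{enumerate}
\item If $n\geq1$ then $\PsiX$ is a rigid monoidal category, and the single functor $\vee$ gives both left and right duals.
\item If $n\geq2$ then it is a ribbon category, with braiding $\beta$ and balancing $\tau$.
\item If $n\geq3$ then $\beta$ is symmetric, and $\PsiX$ is a ribbon category with the trivial balancing.
\end{enumerate}
\end{theorem}
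\begin{proof}
Transport the monoidal structure of Proposition \ref{monoidal} along the equivalence of Lemma \ref{equivalence}. It becomes a monoidal equivalence, along which dualities, braidings and balancings can also be transported. The functor $\vee$ preserves smallness and commutes with the equivalence, and every small movie has the constant radius function $2$. So (1) follows from Lemmas \ref{zigzag} and \ref{transpose}. Proposition \ref{ribbon} gives (2) and the symmetry in (3). When $\beta_{g,f}\circ\beta_{f,g}=1$, the identity transformation satisfies all the axioms for a balancing.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item If we invert the equivalence by shrinking $(f,a)$ by the factor $\max\{a,1\}$, then the product on $\PsiX$ is $f(4p+2e_1)\sqcup g(4p-2e_1)$. This is pre-composition with a pinch map $S^n\to S^n\vee S^n$, as in \cite{W}.
\item The stratification entered only through (T1)--(T3). So the theorem holds without the Whitney conditions, the frontier condition or local finiteness.
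\end{enumerate}
\end{remarks}

\section{An example: the twist on a sphere}
\label{example}

For $n\geq3$ we have found two balancings, the identity and the full twist. They differ in general, which explains the wording of Theorem \ref{main}(3). To see this we use a classical fact which played no part above. The action of $SO(n)$ on $S^n=\R^n\cup\{\infty\}$ induces the $J$-homomorphism
$$
\pi_1SO(n)\to\pi_1(\Omega^nS^n,\mathrm{id})\cong\pi_{n+1}(S^n),
$$
and for $n\geq3$ this is an isomorphism between groups of order two \cite{Wh}.

\begin{proposition}
Let $n\geq3$ and let $X=S^n$, stratified either trivially or by a point and its complement. If $f$ is an object of degree one then $\tau_f$ has order exactly two.
\end{proposition}
\begin{proof}
We know that $\tau_f^2=1$. If $\tau_f=1$ then, forgetting transversality, the loop $s\mapsto f\circ R_s^{-1}$ for $s\in[0,2]$ is null-homotopic in $\Omega^nS^n$. As $f$ is based homotopic to the identity, so is the loop $s\mapsto R_s^{-1}$. But this is the image under $J$ of the generator of $\pi_1SO(n)$, a contradiction.
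\end{proof}

\end{document}
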